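# The radius of analyticity needed for the hydrostatic approximation: large shear flows, optimal rate, and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paicu, Zhang and Zhang justified the hydrostatic limit of the Navier–Stokes equations in a thin no-slip strip, globally in time and with error $O(\varepsilon)$, for small analytic data. We extend this to small perturbations of an arbitrary shear flow of any size, in two and three dimensions, and obtain the optimal error $O(\varepsilon^2)$. The radius of analyticity need only exceed the time integral of the largest imaginary part of the Rayleigh wave speeds of the shear. This threshold is zero for concave shears. It is exact for the shears $\mu\sin m\pi y$, and asymptotically exact for short times for every $H^1_0$ shear. In these cases, below the threshold, exponentially small perturbations produce solutions that are unbounded in $H^1$ as $\varepsilon\to0$.

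## 1. Results

Let $d\in\{1,2\}$, $x\in\mathbb R^d$ or $\mathbb T^d$, $0<y<1$ and $0\le\varepsilon\le1$. We study

$$
\begin{aligned}
&(\partial_t+\mathbf u\cdot\nabla_x+v\partial_y-\varepsilon^2\Delta_x-\partial_y^2)\mathbf u+\nabla_xp=0,\\
&\varepsilon^2(\partial_t+\mathbf u\cdot\nabla_x+v\partial_y-\varepsilon^2\Delta_x-\partial_y^2)v+\partial_yp=0,\\
&\operatorname{div}_x\mathbf u+\partial_yv=0,\qquad (\mathbf u,v)|_{y=0,1}=0 .
\end{aligned}\tag{1.1}
$$

For $\varepsilon>0$ this is the rescaled Navier–Stokes system in a layer of depth $\varepsilon$. For $\varepsilon=0$ it is the hydrostatic Navier–Stokes system.

### 1.1 Previous results

To my knowledge, the best global result for (1.1) is that of Paicu, Zhang and Zhang [1], for $x\in\mathbb R$. They prove global existence, uniformly in $\varepsilon$, if
$$\|e^{a|D_x|}(\mathbf u,\varepsilon v)(0)\|_{\mathcal B^{1/2}}\le ca .$$
They prove convergence at rate $O(\varepsilon)$ under a stronger smallness condition and with extra regularity in both $x$ and $y$.

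For uniformly convex data the known results are local in time. The hydrostatic system is well posed in Gevrey class $9/8$ (Gérard-Varet, Masmoudi and Vicol [2]) and $3/2$ (Gérard-Varet, Iyer and Maekawa [3]; Wang and Wang [5]). In these classes the limit holds for a short time at rate $O(\varepsilon^2)$ [4, 5]. Global Gevrey results such as [6] concern a hyperbolic modification of (1.1), with small data.

On the negative side, Renardy [7] proved linear ill-posedness of the hydrostatic equations at certain shear flows. Failure of the hydrostatic limit is known for inviscid models [8, 9].

### 1.2 Notation

Let $U_{\rm in}\in L^2(0,1;\mathbb R^d)$ and let $U=e^{t\partial_y^2}U_{\rm in}$ be its Dirichlet heat flow. Then $(U,0)$ solves (1.1) for every $\varepsilon$. We write $\mathbf u=U+u$ and $v=-\int_0^y\operatorname{div}_xu$. The data $u_{\rm in}$ are real and satisfy $\operatorname{div}_x\int_0^1u_{\rm in}\,dy=0$.

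The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(0,1)$. We write $u=\int e^{ix\cdot\xi}\hat u\,d\xi$, with counting measure on $\mathbb Z^d$ in the periodic case. For $f(\xi)\ge0$, let $[f]$ denote either of the norms
$$
\int f\,d\xi\quad\text{(Wiener)},\qquad \sum_{j\in\mathbb Z}2^{jd/2}\|f\|_{L^2(2^j\le|\xi|<2^{j+1})}\quad\text{(Besov, on }\mathbb R^d).
$$
Both are monotone and satisfy $\int f\le C[f]$ and $[f*g]\le C[f][g]$. In the Besov case the last inequality is the algebra property of $\dot B^{d/2}_{2,1}$. With $\kappa=\pi^2/2$, set
$$
\|u\|_{a,\varepsilon}=\big[e^{a|\xi|}\|(\hat u,\varepsilon\hat v)\|\big],
$$
$$
\|u\|_{X_b^\varepsilon(T)}=\Big[e^{b|\xi|}\Big(\sup_{t<T}e^{\kappa t}\|(\hat u,\varepsilon\hat v)\|+\|e^{\kappa t}(\partial_y,\varepsilon\xi)(\hat u,\varepsilon\hat v)\|_{L^2((0,T)\times(0,1))}\Big)\Big].
$$
With the Besov choice, the first norm is equivalent to the one imposed on the data in [1], and the second dominates the space-time norms of [1] at radius $b$.

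A *solution on $[0,T]$* is a real $u$ that satisfies (1.1) in the Duhamel form (2.2) below, with $\|u\|_{r,\varepsilon}\in L^\infty(0,T)$ and $\|\partial_yu\|_{r,\varepsilon}\in L^1(0,T)$ in the Wiener norm for some $r>0$. For $T=\infty$ we require this on bounded intervals.

For $W\in H^1(0,1;\mathbb R)$ and $\alpha\ge0$, Rayleigh's equation is
$$
\big((W-c)\phi'-W'\phi\big)'=\alpha^2(W-c)\phi,\qquad \phi\in H^1_0(0,1)\setminus\{0\}.\tag{1.2}
$$
Let $G(W,\alpha)$ be the supremum of $\operatorname{Im}c$ over its solutions with $\operatorname{Im}c>0$, and $0$ if there are none. Define
$$
\gamma(t)=\sup_{|e|=1,\ \alpha\ge0}G(e\cdot U(t),\alpha),\qquad \Gamma(T)=\int_0^T\gamma(t)\,dt .
$$
Define $\gamma_0$ and $\Gamma_0$ in the same way using only $\alpha=0$. We shall see that $\Gamma(\infty)\le\|U_{\rm in}\|$.

### 1.3 New results

**Theorem 1 (existence near any shear).** Let $0<T\le\infty$, $b\ge0$ and
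$$a-b>\Gamma(T).\tag{1.3}$$
There are $\eta,C>0$, depending only on $U_{\rm in}$, $T$ and $a-b$, with the following property. For every $\varepsilon\in[0,1]$ and every datum with $\|u_{\rm in}\|_{a,\varepsilon}\le\eta$, there is a unique solution on $[0,T]$, and
$$\|u\|_{X_b^\varepsilon(T)}\le C\|u_{\rm in}\|_{a,\varepsilon}.$$
For $\varepsilon=0$ it suffices that $a-b>\Gamma_0(T)$. If $U_{\rm in}=0$, one can take $\eta=c(a-b)$, with $c$ and $C$ absolute.

**Theorem 2 (optimal rate).** Assume (1.3). Let $u^\varepsilon$ and $u^0$ be the solutions with parameters $\varepsilon$ and $0$, where $\|u^\varepsilon_{\rm in}\|_{a,\varepsilon}\le\eta$ and $\|u^0_{\rm in}\|_{a,0}\le\eta$. Then, with $C$ independent of $\varepsilon$,
$$
\|u^\varepsilon-u^0\|_{X_b^1(T)}\le C\big(\|u^\varepsilon_{\rm in}-u^0_{\rm in}\|_{a,0}+\varepsilon^2\big).
$$
The term $\varepsilon^2$ cannot be replaced by $o(\varepsilon^2)$, even if $U_{\rm in}=0$.

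For $U_{\rm in}=0$ and $T=\infty$, Theorem 1 recovers the global existence results of [1]. Theorem 2 then improves their rate from $\varepsilon$ to $\varepsilon^2$ and removes their extra regularity and smallness assumptions. It also controls $v^\varepsilon-v^0$ without a factor $\varepsilon$.

**Theorem 3 (sharpness).** Let $d=1$ and assume one of the following.

* **(a)** $U_{\rm in}=\mu\sin m\pi y$, $T<\infty$ and $0<a<\Gamma(T)$.
* **(b)** $U_{\rm in}\in H^1_0$, $0<\theta<\gamma(0)$, $T>0$ is sufficiently small in terms of $U_{\rm in}$ and $\theta$, and $a=\theta T$.

Then there is $c>0$ such that, for every small $\varepsilon>0$, some solution on $[0,T]$ satisfies
$$
\|u^\varepsilon_{\rm in}\|_{a,1}\le e^{-c/\varepsilon},\qquad \|u^\varepsilon(T)\|_{L^2_{x,y}}\ge c\,\varepsilon^{1/2},\qquad \|\partial_xu^\varepsilon(T)\|_{L^2_{x,y}}\ge c\,\varepsilon^{-1/2}.
$$
If (a) or (b) holds with $\Gamma_0,\gamma_0$ in place of $\Gamma,\gamma$, the hydrostatic system has solutions with $\|u_{\rm in}\|_{a,0}\to0$ and $\|u(T)\|_{L^2_{x,y}}/\|u_{\rm in}\|_{a,0}\to\infty$. All these lower bounds also hold in the norm $\|\cdot\|_{0,0}$.

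In case (b), $\Gamma(T)=\gamma(0)T+o(T)$, so (1.3) is asymptotically sharp.

**Corollary 4.** Let $d=1$.

1. If $U_{\rm in}\in H^1_0$ is concave, then $\Gamma\equiv0$. Theorems 1 and 2 hold globally for all $a>b\ge0$, however large $U_{\rm in}$ is.
2. If $U_{\rm in}=\mu\sin m\pi y$ with $m\ge2$ and $\mu\neq0$, then
$$\Gamma(T)=|\mu|\,G_m\frac{1-e^{-m^2\pi^2T}}{m^2\pi^2},\qquad G_m=\max_\alpha G(\sin m\pi y,\alpha)>0 .$$
If $0<a<\Gamma(\infty)$, define $T_*$ by $\Gamma(T_*)=a$. The conclusions of Theorems 1 and 2, with $b=0$, hold for every $T<T_*$ and fail for every $T>T_*$.
3. For $m=3$, $\Gamma_0(T)>0$. For $m=2$, $\Gamma_0\equiv0$. Thus for $m=2$ the hydrostatic flow is globally stable for every $a>0$, although the approximation breaks down after $T_*$.
4. On $\mathbb T$, the small-data condition $\|\mathbf u(0)\|_{a,\varepsilon}\le ca$ is optimal up to the value of $c$. Analyticity cannot be replaced by any Gevrey class of index greater than one, however small the data.

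I do not claim that $\Gamma(T)$ is the exact threshold for every profile and every $T$. Theorem 3 excludes uniform $H^1$ bounds and the rate $O(\varepsilon)$ in $L^2$. It does not exclude slower convergence in $L^2$.

**Ideas used.** The shrinking Fourier weight comes from Chemin [10] and [1]. The main additional step is Lemma 5, which compares the no-slip and inviscid propagators without constructing boundary layers. It is in the spirit of the vanishing-viscosity spectral theory of Shvydkoy and Friedlander [11]. Grenier and Nguyen [12] obtained related bounds, for steady profiles in a half-plane, from Orr–Sommerfeld Green functions. The passage from a dominant growing mode to nonlinear instability follows the idea of Guo and Strauss [13] and Grenier [14].

## 2. The equations at a fixed frequency

Let $Jf(y)=\int_0^yf$, and set
$$
H=\Big\{u\in L^2(0,1;\mathbb C^d):\xi\cdot\!\int_0^1u=0\Big\},\qquad V=H\cap H^1_0,\qquad Eu=(u,-i\varepsilon\,\xi\cdot Ju).
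$$
Give $H$ the inner product $\langle u,\varphi\rangle=(Eu,E\varphi)$, with norm $|\cdot|_H$. The space $H\cap C_c^\infty$ is dense in $H$. Let $P=E^*$, so that $|Pf|_H\le\|f\|$. Let $A$ be the self-adjoint operator on $H$ associated with the closed form
$$(\partial_yEu,\partial_yE\varphi)+\varepsilon^2|\xi|^2(Eu,E\varphi),\qquad u,\varphi\in V .$$
Poincaré's inequality gives $A\ge\pi^2=2\kappa$.

Testing (1.1) against the divergence-free fields $(\varphi,-i\xi\cdot J\varphi)$, $\varphi\in V$, eliminates the pressure. As usual, (1.1) is equivalent to the resulting equation
$$
\partial_t\hat u+A\hat u=|\xi|L(t)\hat u+f,\tag{2.1}
$$
with $f=-B(u,u)$. Here, with $e=\xi/|\xi|$ (and $L=0$ if $\xi=0$),
$$
Lu=-iP\big((e\cdot U)Eu\big)+iP\big((e\cdot Ju)\,\partial_yU,\,0\big),
$$
$$
B(u,\tilde u)=P\,\mathcal F_x\big((u\cdot\nabla_x+v\partial_y)(\tilde u,\varepsilon\tilde v)\big).
$$

For $\phi\in H^1_0$ we have $\|\phi\|_\infty\le\frac12\|\phi'\|$ and $\|\phi\|_\infty^2\le\|\phi\|\|\phi'\|$. The first inequality and the sine expansion of $U$ give
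$$
\|L(t)\|_{H\to H}\le h(t):=\|\partial_yU(t)\|\le\|U_{\rm in}\|\,\omega(t),\qquad \omega(t):=t^{-1/2}e^{-\kappa t}.
$$
Note that $\int_0^\infty\omega<1$. Since $h\in L^1$, the homogeneous equation (2.1) has a propagator $S(t,s)$ on $H$. The nonlinear problem is
$$
\hat u=S(t,0)\hat u_{\rm in}+\mathcal N(u,u),\qquad \mathcal N(u,\tilde u)=-\int_0^tS(t,s)B(u,\tilde u)(s)\,ds .\tag{2.2}
$$

Put $\alpha=\varepsilon|\xi|$. The first term of $L$ is skew-adjoint, and $\|e\cdot Ju\|_\infty\le\min(1,\alpha^{-1/2})|u|_H$. Hence
$$\operatorname{Re}\langle Lu,u\rangle\le h\min(1,\alpha^{-1/2})|u|_H^2,\tag{2.3}$$
and the energy estimate gives
$$
\|S(t,s)\|\le\exp\Big(-2\kappa(t-s)+|\xi|\min(1,\alpha^{-1/2})\int_s^th\Big).\tag{2.4}
$$

Given a radius $\rho(t)\ge0$, we always write
$$
n=e^{\rho|\xi|}|\hat u|_H,\qquad q=e^{\rho|\xi|}|A^{1/2}\hat u|_H,\qquad f_\rho=e^{\rho|\xi|}|f|_H .
$$
Since $\|\hat u\|_\infty\le|A^{1/2}\hat u|_H$ and $\|\hat v\|_\infty\le|\xi||\hat u|_H$, we have, with convolution in $\xi$,
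$$
B(u,\tilde u)_\rho\le q*(|\cdot|\,\tilde n)+(|\cdot|\,n)*\tilde q .\tag{2.5}
$$

## 3. The linearized flow

For $\xi\ne0$, apply an orthogonal change of coordinates so that $e=e_1$. Then $H$ and $V$ are fixed vector spaces. The inner product and $A=A_\alpha$ depend only on $\alpha$. If $W\in H^1(0,1;\mathbb R^d)$ is the rotated profile, then
$$L=L_{W,\alpha}=-iM_{W,\alpha}+R_{W,\alpha}.$$
Here $M$ is self-adjoint for the $\alpha$-inner product, and $R$ is compact because $J:L^2\to L^\infty$ is compact. The inner product, $M$ and $R$ are norm-continuous in $(W,\alpha)\in H^1\times[0,\infty)$.

By the analytic Fredholm theorem, the spectrum of $L$ in $\{\operatorname{Re}z>0\}$ is discrete and consists of eigenvalues of finite algebraic multiplicity. Let $\operatorname{Im}c>0$ and $\phi=Ju_1$. The equation $Lu=-icu$ says that
$$((W_1-c)Eu,E\varphi)=(W'\phi,\varphi)\qquad\text{for all }\varphi\in H.$$
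Its first component is (1.2) for $W_1$. If $d=2$, its second component just determines $u_2=W_2'\phi/(W_1-c)$. Therefore
$$G(W_1,\alpha)=\max\big(0,\ \sup\operatorname{Re}\operatorname{spec}L_{W,\alpha}\big).$$

The spectrum is upper semicontinuous, and isolated eigenvalues persist under small perturbations [15, Ch. IV]. So $G$ is continuous. By (2.3), $G(W,\alpha)\le\|W'\|\min(1,\alpha^{-1/2})$. It follows that $\gamma$ and $\gamma_0$ are continuous for $t>0$, and at $t=0$ if $U_{\rm in}\in H^1_0$. Also $\gamma\le h$, so $\Gamma(\infty)\le\|U_{\rm in}\|$.

Let $\beta(t)>0$ be continuous. The time change $\tau=|\xi|\int\beta\,dt$ turns the homogeneous equation (2.1) into
$$
\partial_\tau u+\nu(\tau)A_{\alpha'}u=L_{\widetilde W(\tau),\alpha'}u,\tag{3.1}
$$
where $\nu=1/(|\xi|\beta)$, $\alpha'=\varepsilon|\xi|$, and $\widetilde W$ is the rotated profile $U/\beta$.

Consider any problem (3.1) on $\tau\geq 0$ with continuous coefficients. Coefficients given on a compact interval are extended by constants. Call the problem *$r$-close to $(W,\alpha)$* if, for all $\tau$,
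$$0<\nu(\tau)\le r,\qquad|\alpha'-\alpha|\le r,\qquad\|\widetilde W(\tau)-W\|_{H^1}\le r .$$
Let $\Sigma(\tau,\tau')$ be its propagator. In the next two lemmas $H$ carries the $\alpha$-norm and $L=L_{W,\alpha}$.

**Lemma 5.** For every $(W,\alpha)$ and every $\ell>0$ there is $r>0$ such that every $r$-close problem satisfies
$$\|\Sigma(\tau+\ell,\tau)-e^{\ell L}\|\le3 .$$

The error is not small, but it is independent of $\ell$, and this is all we need.

*Proof.* We may take $\tau=0$. Consider any sequence of $r_j$-close problems with $r_j\to0$. The Stokes propagators
$$\Theta_j(\tau,\tau')=\exp\Big(-A_{\alpha_j}\int_{\tau'}^\tau\nu_j\Big)$$
are self-adjoint contractions for the $\alpha_j$-norm. They converge strongly to the identity, because $|e^{-sA}\varphi-\varphi|_H\le\sqrt s\,|A^{1/2}\varphi|_H$ on the dense set $V$. The inner products converge in norm, so the adjoints of $\Theta_j$ for the $\alpha$-inner product also converge strongly to the identity.

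Expand $\Sigma_j$ in its Dyson series:
$$
\Sigma_j(\ell,0)=\sum_{k\ge0}\int_{0<\tau_1<\dots<\tau_k<\ell}\Theta_j(\ell,\tau_k)L_j(\tau_k)\Theta_j(\tau_k,\tau_{k-1})\cdots L_j(\tau_1)\Theta_j(\tau_1,0).
$$
Substitute $L_j=-iM_j+R_j$. The products containing no $R_j$ sum to the propagator $T_j$ generated by $-\nu_jA_{\alpha_j}-iM_j$. This is a contraction for the $\alpha_j$-norm.

Every other product has the form $X_jR_jY_j$, where $X_j$ and $Y_j^*$ converge strongly and $R_j$ converges in norm to the compact operator $R$. Such a product converges in norm. The terms of order $k$ are dominated by $C(C\ell)^k/k!$. By dominated convergence,
$$\Sigma_j(\ell,0)-T_j\longrightarrow e^{\ell L}-e^{-i\ell M}\quad\text{in norm}.$$
Hence $\limsup_j\|\Sigma_j(\ell,0)-e^{\ell L}\|\le2$, which proves the lemma. ∎

**Lemma 6.** Let $G=G(W_1,\alpha)$ and $\delta>0$. There are $r,C>0$ such that every $r$-close problem has the following properties for $0\le\tau'\le\tau$.

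1. $\|\Sigma(\tau,\tau')\|\le Ce^{(G+\delta)(\tau-\tau')}$.
2. If $G>0$, there is a nonzero $\varphi\in H\cap C_c^\infty$, depending only on $(W,\alpha)$, such that
$$|\Sigma(\tau',0)\varphi|_H\le Ce^{-(G-\delta)(\tau-\tau')}|\Sigma(\tau,0)\varphi|_H .$$

*Proof.* (1) By the spectral radius formula, $\|e^{\ell L}\|+3\le e^{(G+\delta)\ell}$ for some $\ell$. Apply Lemma 5 on consecutive intervals of length $\ell$, and the energy estimate on the remaining shorter interval.

(2) Let $\Pi$ be the Riesz projection onto the finitely many eigenvalues with real part $G$. Decreasing $\delta$, we may assume that $G-\delta>0$ and that the rest of the spectrum lies in $\{\operatorname{Re}z<G-\delta\}$. For large $\ell$, with $\Lambda=e^{(G-\delta)\ell}$, we have $6\|\Pi\|+6\|1-\Pi\|\le\Lambda/2$ and
$$
|e^{\ell L}\Pi u|_H\ge2\Lambda|\Pi u|_H,\qquad |e^{\ell L}(1-\Pi)u|_H\le\tfrac12\Lambda|(1-\Pi)u|_H .
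$$
Suppose $u$ lies in the cone $|(1-\Pi)u|_H\le|\Pi u|_H$, so that $|u|_H\le2|\Pi u|_H$. By Lemma 5, $u^+=\Sigma(\tau+\ell,\tau)u$ satisfies
$$|\Pi u^+|_H\ge\Lambda|\Pi u|_H\ge|(1-\Pi)u^+|_H .$$
Thus the cone is invariant, and $|\Pi u|_H$ grows by a factor at least $\Lambda$ at each step. The cone has nonempty interior, so it contains a nonzero $\varphi\in H\cap C_c^\infty$. This proves (2) for $\tau,\tau'\in\ell\mathbb N$. In general, round $\tau'$ down and $\tau$ up, and use (1). ∎

**Proposition 7.** For every $\delta>0$ there are $K\ge1$ and a function $g\ge\gamma$, locally bounded on $(0,\infty)$, such that $\int_0^\infty(g-\gamma)\le\delta$ and
$$
\|S(t,s)\|\le K\exp\Big(-2\kappa(t-s)+|\xi|\int_s^tg\Big)
$$
for all $\xi$, all $\varepsilon\in[0,1]$ and all $0\le s\le t$. For $\varepsilon=0$ one can replace $\gamma$ by $\gamma_0$. If $U_{\rm in}=0$, one can take $K=1$ and $g=0$.

*Proof.* Choose $0<t_1<t_2$ so that the integral of $h$ outside $[t_1,t_2]$ is at most $\delta/2$. Let $\delta'=\delta/(4t_2)$. Put $g=\gamma+2\delta'$ on $[t_1,t_2]$ and $g=h$ elsewhere.

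By (2.4), it suffices to treat $t_1\le s\le t\le t_2$, where the factor $e^{-2\kappa(t-s)}$ can be absorbed into $K$. Estimate (2.4) also covers $\alpha\ge\alpha_1$, for a suitably large $\alpha_1$, and any bounded range of $|\xi|$.

For each $(t_0,O,\alpha)$ in the compact set $[t_1,t_2]\times \mathrm O(d)\times[0,\alpha_1]$, take $r$ from Lemma 6(1), applied to $(OU(t_0),\alpha)$ and $\delta'$. Choose a neighbourhood of this point on which the rotated profile and $\alpha$ vary by less than $r$, and $\gamma$ varies by less than $\delta'$. Take a finite subcover.

If $|\xi|$ exceeds each of the finitely many numbers $1/r$, and $t-s$ is smaller than a Lebesgue number of the cover, then Lemma 6 with $\beta=1$ gives
$$\|S(t,s)\|\le Ce^{|\xi|(\gamma(t_0)+\delta')(t-s)}\le Ce^{|\xi|\int_s^tg}.$$
A bounded number of such intervals covers $[t_1,t_2]$. For $\varepsilon=0$ only $\alpha=0$ occurs. The last assertion is (2.4). ∎

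## 4. Proof of Theorem 1

Let $4\delta=a-b-\Gamma(T)$. For the assertion about $\varepsilon=0$, use $\Gamma_0$ instead. Take $g$ and $K$ from Proposition 7 and set
$$\rho(t)=a-\int_0^t(g+\delta\omega).$$
Then $\rho\ge b+2\delta$ on $[0,T)$. With all time norms taken on $(0,T)$, define
$$
\|\phi\|_F=\|e^{\kappa t}\phi\|_{L^1}+\|\phi/\omega\|_{L^2},
$$
$$
Z_u(\xi)=\sup_te^{\kappa t}n+\|e^{\kappa t}q\|_{L^2}+\sup_t\,(q/\omega)+\delta|\xi|\,\|\omega n\|_F .
$$

**Lemma 8.** Solutions of (2.1) satisfy $Z_u\le C_1D$ at each frequency. Here $D=n(0)+\|f_\rho\|_F$ and $C_1=CK(1+\|U_{\rm in}\|/\delta)$, with $C$ absolute.

*Proof.* Let $z=\delta|\xi|$. Duhamel's formula and Proposition 7 give $n\le KN$, where
$$N'+(2\kappa+z\omega)N=f_\rho,\qquad N(0)=n(0).$$
Multiplying by $e^{\kappa t}$ and integrating, we get $\sup e^{\kappa t}N\le D$ and $z\int e^{\kappa t}\omega N\le D$.

Next multiply by $zN/\omega$. The function $1/\omega$ vanishes at $0$ and satisfies $(1/\omega)'=\kappa/\omega+\frac12e^{2\kappa t}\omega$. Therefore
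$$
z^2\|N\|_{L^2}^2\le\frac z4\int e^{2\kappa t}\omega N^2+z\|N\|_{L^2}\|f_\rho/\omega\|_{L^2}\le\frac{D^2}4+Dz\|N\|_{L^2}.
$$
Hence $z\|N\|_{L^2}\le2D$, and so $z\|\omega n\|_F\le3KD$.

Let $\Phi=|\xi|L\hat u+f$. Since $\|L\|\le\|U_{\rm in}\|\omega$, we obtain
$$\|\Phi_\rho\|_F\le(1+3K\|U_{\rm in}\|/\delta)D.\tag{4.1}$$
The function $w=e^{\kappa t+\rho|\xi|}\hat u$ solves
$$w'+(A-\kappa)w-\rho'|\xi|w=e^{\kappa t+\rho|\xi|}\Phi,$$
where $A-\kappa\ge A/2$ and $\rho'\le0$. Testing with $w$ gives
$$\sup|w|_H+\|A^{1/2}w\|_{L^2H}\le C\big(n(0)+\|e^{\kappa t}\Phi_\rho\|_{L^1}\big).$$
Since $\Phi$ is locally square integrable for $t>0$, maximal regularity allows us to test with $tAw$. This gives
$$\sup t|A^{1/2}w|_H^2\le\|A^{1/2}w\|_{L^2H}^2+\|\Phi_\rho/\omega\|_{L^2}^2 .$$
As $q/\omega=\sqrt t\,|A^{1/2}w|_H$, the lemma follows. ∎

**Existence.** In (2.5), use $q\le\omega Z_u$ and $\tilde q\le\omega Z_{\tilde u}$. Minkowski's inequality gives
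$$
\|B(u,\tilde u)_\rho\|_F\le\frac2\delta\,Z_u*Z_{\tilde u}.\tag{4.2}
$$
Let $\mathcal Z$ be the Banach space of real $u$, with Fourier modes continuous in time, normed by $[Z_u]$. Lemma 8 and (4.2) yield
$$
\|S(\cdot,0)u_{\rm in}\|_{\mathcal Z}\le C_1\|u_{\rm in}\|_{a,\varepsilon},\qquad\|\mathcal N(u,\tilde u)\|_{\mathcal Z}\le C_2\|u\|_{\mathcal Z}\|\tilde u\|_{\mathcal Z},\tag{4.3}
$$
with $C_2=CC_1/\delta$.

Take $\eta=1/(8C_1C_2)$. The right side of (2.2) is then a contraction on the ball of radius $2C_1\|u_{\rm in}\|_{a,\varepsilon}$. Its fixed point satisfies
$$
\|u\|_{\mathcal Z}\le2C_1\|u_{\rm in}\|_{a,\varepsilon}\le\frac1{4C_2},\qquad\|u-S(\cdot,0)u_{\rm in}\|_{\mathcal Z}\le 4C_1^2C_2\|u_{\rm in}\|_{a,\varepsilon}^2.\tag{4.4}
$$
The $\mathcal Z$-norm dominates the $X_b^\varepsilon(T)$-norm. If $U_{\rm in}=0$, then $C_1$ is absolute and $\eta=c(a-b)$.

**Uniqueness.** Let $u$ and $\tilde u$ be solutions of radius $r$ with the same datum, on a bounded interval. Computed at radius $r/2$, the function $Q(t)=\int(q+\tilde q)\,d\xi$ is integrable and $X=\sup_t\int|\xi|(n+\tilde n)\,d\xi$ is finite.

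Put $\rho=r/2-\int_0^t(h+2Q)$, which is positive on a short interval $[0,t_1]$. Now let $n$ and $q$ refer to $u-\tilde u$ at radius $\rho$, and let $f=B(\tilde u,\tilde u)-B(u,u)$. The energy inequality is
$$\tfrac12(n^2)'+2Q|\xi|n^2+q^2\le f_\rho n,\qquad n(0)=0 .$$
So each of $\sup n$, $\ 2\int Q|\xi|n\,dt$ and $\|q\|_{L^2}$ is at most $\int_0^{t_1}f_\rho\,dt$. By (2.5), the finite quantity $\mathcal I=\iint f_\rho\,dt\,d\xi$ satisfies
$$\mathcal I\le\iint(Q|\xi|n+Xq)\,dt\,d\xi\le\big(\tfrac12+X\sqrt{t_1}\big)\mathcal I .$$
For small $t_1$ this forces $\mathcal I=0$, so $u=\tilde u$ on $[0,t_1]$. The step length can be chosen independently of the starting time, and iteration finishes the proof. ∎

## 5. Proof of Theorem 2

Keep $\rho$ and $\delta$ from the existence proof. Passing from parameter $0$ to parameter $\varepsilon$ multiplies $|u|_H$ and $|A^{1/2}u|_H$ by at most
$$1+\varepsilon^2|\xi|^2\le e^{\varepsilon|\xi|}.\tag{5.1}$$

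**The residual.** The hydrostatic solution $u^0$ satisfies the $\varepsilon$-equation with an additional force $\varepsilon^2f$. For $\varphi\in V$ and $\psi=-i\xi\cdot J\varphi$, subtracting the two weak formulations gives
$$
\begin{aligned}
\langle f,\varphi\rangle={}&\frac d{dt}(\hat v^0,\psi)+|\xi|^2(\hat u^0,\varphi)+(\partial_y\hat v^0,\partial_y\psi)+\varepsilon^2|\xi|^2(\hat v^0,\psi)\\
&+i\big((\xi\cdot U)\hat v^0,\psi\big)+\big(\mathcal F_x(u^0\cdot\nabla_xv^0+v^0\partial_yv^0),\psi\big).
\end{aligned}\tag{5.2}
$$
Let $Z^\sharp=Z_{u^0}+Z_{u^0}*Z_{u^0}$, computed with parameter $0$. Then $[Z^\sharp]\le C$. We claim that
$$\|f_{\rho-\delta}\|_F\le CZ^\sharp.\tag{5.3}$$

Since $\|\varphi\|\le|\varphi|_H$, it suffices to estimate each term of (5.2) as a functional of $\varphi$ in the $L^2$ norm. The loss $\delta$ in the radius absorbs any fixed number of $x$-derivatives, on a product or on its factors. The last term is therefore controlled by (4.2) with parameter $1$ and radius $\rho-\delta/2$. The term containing $U$ is at most $C\omega|\xi|^2\|\hat u^0\|\|\varphi\|$, so it is controlled by $Z_{u^0}$.

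For the other terms, let $A_0$ be the operator $A$ with $\varepsilon=0$, and write
$$\hat u^0(t)=e^{-tA_0}\hat u^0_{\rm in}+\int_0^te^{-(t-s)A_0}\Phi(s)\,ds.\tag{5.4}$$
By (4.1) and (4.2), $\|\Phi_\rho\|_F\le CZ^\sharp$.

Young's inequality and $\sqrt t\le\sqrt s+\sqrt{t-s}$ show that $\|\cdot\|_F$ is submultiplicative for convolution in time. The kernel $\mathsf k(t)=t^{-3/4}e^{-3\kappa t/2}$ has finite $F$-norm, and $\|e^{-tA_0}\|\le C\mathsf k(t)$. Since $\rho$ decreases, (5.4) gives
$$\big\|e^{\rho|\xi|}\|\hat u^0\|\big\|_F\le CZ^\sharp.$$
This controls the second, third and fourth terms of (5.2), each of which is at most $C(1+|\xi|)^4\|\hat u^0\|\|\varphi\|$.

It remains to treat the time derivative. We have $(\hat v^0,\psi)=(\hat u^0,\chi)$, where $\chi$ is $\xi\,J^*(\xi\cdot J\varphi)$ minus its mean in $y$. Thus $\|\chi\|_{H^1}\le C|\xi|^2\|\varphi\|$. Every $\chi\in H^1$ of mean zero satisfies
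$$\|A_0e^{-tA_0}\chi\|\le C\,\mathsf k(t)\|\chi\|_{H^1}.\tag{5.5}$$
For $t\ge1/4$ this follows from the spectral theorem. For $t<1/4$, put
$$\vartheta=\min\Big(1,\frac y{\sqrt t},\frac{1-y}{\sqrt t}\Big),\qquad\chi_1=\vartheta\chi-6y(1-y)\int_0^1\vartheta\chi\ \in V .$$
Then $\|\chi-\chi_1\|\le Ct^{1/4}\|\chi\|_{H^1}$ and $\|\chi_1'\|\le Ct^{-1/4}\|\chi\|_{H^1}$. Now (5.5) follows from
$$\|A_0e^{-tA_0}\chi\|\le t^{-1}\|\chi-\chi_1\|+t^{-1/2}\|\chi_1'\|.$$

Differentiating (5.4), we find
$$
\frac d{dt}(\hat u^0,\chi)=(\Phi(t),\chi)-(\hat u^0_{\rm in},A_0e^{-tA_0}\chi)-\int_0^t(\Phi(s),A_0e^{-(t-s)A_0}\chi)\,ds .
$$
Estimate (5.5) and the convolution inequality complete the proof of (5.3).

**The error.** Let $\mathcal Z'$ be the space $\mathcal Z$ with parameter $\varepsilon$ and radius $\rho-\delta$. Lemma 8 and the bilinear estimate in (4.3) hold there with the same constants. If $\varepsilon\le\delta$, then (4.4) and (5.1) show that $u^\varepsilon$ and $u^0$ both have $\mathcal Z'$-norm at most $1/(4C_2)$. Subtracting their Duhamel formulas gives
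$$
\|u^\varepsilon-u^0\|_{\mathcal Z'}\le C_1\|u^\varepsilon_{\rm in}-u^0_{\rm in}\|_{a,0}+C\varepsilon^2+\tfrac12\|u^\varepsilon-u^0\|_{\mathcal Z'}.
$$
Since $\rho-\delta\ge b+\delta$, the $\mathcal Z'$-norm controls the $X^1_b(T)$-norm. This proves the estimate for $\varepsilon\le\delta$. For $\varepsilon>\delta$, bound the two solutions separately by (4.4).

**Optimality.** Let $d=1$ and $U=0$. Take $u^\varepsilon_{\rm in}=u^0_{\rm in}=s\,\zeta(x)\sin2\pi y$, where $\zeta$ is real and nonconstant and $\hat\zeta$ is bounded with compact support.

Suppose the error is $o(\varepsilon^2)$. Divide the weak equation for $u^\varepsilon-u^0$ by $\varepsilon^2$ and let $\varepsilon\to0$. We find that the right side of (5.2), with $\varepsilon=0$, vanishes as a distribution in $t$.

If this happened for a sequence $s\to0$, then by (4.4) the linear part of that expression would vanish on the Stokes solution $e^{-4\pi^2t}\zeta(x)\sin2\pi y$. But for $\varphi=\sin2\pi y$ this linear part equals
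$$e^{-4\pi^2t}\xi^2\hat\zeta\,\big(2\|\varphi\|^2-4\pi^2\|J\varphi\|^2\big)=-\tfrac12e^{-4\pi^2t}\xi^2\hat\zeta\not\equiv0 .$$
So for all small $s\ne0$ the error is not $o(\varepsilon^2)$. ∎

## 6. Proof of Theorem 3

Let $W=U_{\rm in}$. Put $\beta=e^{-m^2\pi^2t}$ in case (a) and $\beta=1$ in case (b). Set $I(s,t)=\int_s^t\beta$. Since $G(sW,\alpha)=|s|G(W,\alpha)$, in both cases
$$a=\theta I(0,T)\qquad\text{for some }0<\theta<\max_\alpha G(W,\alpha).$$

We apply Lemma 6 finitely many times, with values $r\le1$ that depend only on $W$ and $\theta$. Its hypothesis $\|U/\beta-W\|_{H^1}\le r$ holds trivially in case (a), and for small $T$ in case (b). Negative frequencies are handled by complex conjugation. Constants below are independent of $\varepsilon$.

**Step 1: a bound at all frequencies.** The function $G(W,\cdot)$ is continuous and tends to zero at infinity. Hence
$$\lambda=\max_{\alpha\ge0}\alpha\,\big(G(W,\alpha)-\theta\big)$$
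is positive and is attained at some $\alpha_*>0$.

Choose $\alpha_1$ with $(\|W'\|+1)\alpha_1^{-1/2}\le\theta/2$. Choose $0<\delta\le\theta/2$ with $2\delta\alpha_1\le\lambda/4$. For $0<\alpha\le\alpha_1$,
$$G(W,\alpha)+\delta\le\theta-\delta+\frac{5\lambda}{4\alpha}.$$
For $\varepsilon|\xi|\le\alpha_1$ and large $|\xi|$, use Lemma 6(1), the continuity of $G$ and the compactness of $[0,\alpha_1]$. For the remaining frequencies use (2.4). We obtain, for all $\xi$ and $0\le s\le t\le T$,
$$
\|S(t,s)\|\le K\exp\Big(\Big((\theta-\delta)|\xi|+\frac{5\lambda}{4\varepsilon}\Big)I(s,t)\Big).\tag{6.1}
$$

**Step 2: a bilinear estimate.** Use the radius and weight
$$\rho(t)=\varepsilon+\theta I(t,T),\qquad\Omega(t)=\exp\Big(\frac{3\lambda}{4\varepsilon}I(t,T)\Big)\ge1,$$
and the norm
$$\|u\|_{\mathcal Y}=\int Y_u\,d\xi,\qquad Y_u=\sup_{t\le T}\Omega q+|\xi|\,\|\Omega n\|_{L^2(0,T)}.$$
The weight $\Omega e^{\rho|\xi|}$ is nonincreasing, and $L$ is bounded on $[0,T]$. Testing the equation for $w=\Omega e^{\rho|\xi|}\hat u$ with $Aw$ shows that solutions of (2.1) satisfy
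$$
\sup\Omega q\le\Omega(0)q(0)+C|\xi|\|\Omega n\|_{L^2}+C\|\Omega f_\rho\|_{L^2}.\tag{6.2}
$$
If the initial datum is zero, (6.1) gives
$$
\Omega(t)^2n(t)\le K\int_0^t\exp\Big(-\Big(\delta|\xi|+\frac\lambda{4\varepsilon}\Big)I(s,t)\Big)\Omega(s)^2f_\rho(s)\,ds .
$$
Since $\beta$ is bounded below, the inequalities of Young and Cauchy–Schwarz yield
$$|\xi|\|\Omega^2n\|_{L^2}+\varepsilon^{-1/2}n(T)\le C\|\Omega^2f_\rho\|_{L^2}.$$
For $f=-B(u,\tilde u)$, (2.5) gives $\|\Omega^2f_\rho\|_{L^2}\le2Y_u*Y_{\tilde u}$. Using (6.2) and $\Omega\le\Omega^2$, we conclude that
$$
\|\mathcal N(u,\tilde u)\|_{\mathcal Y}+\varepsilon^{-1/2}\int|\mathcal N(u,\tilde u)(T)|_H\,d\xi\le C\|u\|_{\mathcal Y}\|\tilde u\|_{\mathcal Y}.\tag{6.3}
$$

**Step 3: the growing wave.** The band $\mathcal J=\{\xi:|\xi-\alpha_*/\varepsilon|\le1\}$ has measure between $2$ and $3$. Take $\varphi$ from Lemma 6(2) at $(W,\alpha_*)$, with tolerance $\lambda/(16\alpha_*)$. For $0<\sigma<1$, define a real solution of the linearized equation by
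$$\hat u^{\rm lin}(t,\xi)=\sigma\sqrt\varepsilon\,\frac{S(t,0)\varphi}{|S(T,0)\varphi|_H}\qquad(\xi\in\mathcal J),$$
by conjugation on $-\mathcal J$, and by zero elsewhere.

Since $G(W,\alpha_*)=\theta+\lambda/\alpha_*$, Lemma 6(2) gives, for small $\varepsilon$,
$$
n(t,\xi)\le C\sigma\sqrt\varepsilon\,\exp\Big(-\frac{7\lambda}{8\varepsilon}I(t,T)\Big),\qquad q(0,\xi)\le Cn(0,\xi).
$$
As $\rho(0)\ge a$, this implies $\|u^{\rm lin}(0)\|_{a,1}\le e^{-c/\varepsilon}$ for either choice of $[\cdot]$. It also gives $|\xi|\|\Omega n\|_{L^2}\le C\sigma$. By (6.2), $\|u^{\rm lin}\|_{\mathcal Y}\le C\sigma$.

Fix $\sigma$ small, independently of $\varepsilon$. By (6.3) and the contraction principle, the equation $u=u^{\rm lin}+\mathcal N(u,u)$ has a solution with $\|u\|_{\mathcal Y}\le C\sigma$. It is a solution in the sense of Section 1.2, with $r=\varepsilon$. By (6.3) again,
$$\int_{\mathcal J}|\hat u(T)|_H\,d\xi\ge(2\sigma-C\sigma^2)\sqrt\varepsilon\ge\sigma\sqrt\varepsilon .$$
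On $\mathcal J$, the norm $|\cdot|_H$ is comparable to $\|\cdot\|$ and $|\xi|$ is comparable to $1/\varepsilon$. This gives the lower bounds in $\|\cdot\|_{0,0}$. Those in $L^2$ follow from Cauchy–Schwarz and Plancherel.

**The hydrostatic system.** Now $\varepsilon=0$ and $\theta<G(W,0)$. Lemma 6(2) at $(W,0)$ gives $\varphi$ and $a'>a$ such that $\|S(T,0)\varphi\|\ge ce^{a'\xi}$ for large $\xi$. Let $u_k$ be the real datum with $\hat u_k=\varphi$ on $|\xi-k|\le1$ and no other nonnegative frequencies. Then $\|u_k\|_{a,0}\le C\sqrt k\,e^{ak}$.

For fixed $k$ and small $s$, Theorem 1 applies to $su_k$ with initial radius $\Gamma(T)+1$. By (4.4), the solution satisfies $u(T)/s\to S(T,0)u_k$ in $\|\cdot\|_{0,0}$ as $s\to0$. Choose $s=s_k$ so small that $\|s_ku_k\|_{a,0}\le1/k$ and
$$\int_{|\xi-k|\le1}\|\hat u(T)\|\,d\xi\ge c\,s_ke^{a'k}.$$
Letting $k\to\infty$ finishes the proof. ∎

## 7. Proof of Corollary 4

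(1) By the maximum principle, $W=U(t)$ is smooth and concave for $t>0$. We use Rayleigh's classical argument. Equation (1.2) reads $\phi''-\alpha^2\phi=W''\phi/(W-c)$. Multiplying by $\bar\phi$, integrating and taking imaginary parts gives
$$\int_0^1\frac{W''|\phi|^2}{|W-c|^2}\,dy=0 .$$
So $W''\phi=0$. Then $\phi''=\alpha^2\phi$, and hence $\phi=0$.

(2) The formula follows from $U=e^{-m^2\pi^2t}U_{\rm in}$ and the homogeneity of $G$. For positivity we use a theorem of Lin [16]:

> If $W\in C^2[0,1]$, the function $\mathcal K=-W''/(W-W_s)$ is bounded and positive for an inflection value $W_s$, and $-\partial_y^2-\mathcal K$ has a negative Dirichlet eigenvalue, then (1.2) has a solution with $\operatorname{Im}c>0$ for some $\alpha>0$.

Here $W_s=0$ and $\mathcal K=m^2\pi^2>\pi^2$, so $G_m>0$. The rest follows from Theorems 1–3, since the hydrostatic solution with datum $U_{\rm in}$ is $U$ itself.

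(3) For $\alpha=0$, (1.2) says that $(W-c)^2\big(\phi/(W-c)\big)'$ is constant. So it has a solution exactly when $\int_0^1(W-c)^{-2}dy=0$. For $W=\sin2\pi y$ this integral is $c(c^2-1)^{-3/2}$, which has no nonreal zero.

For $W=\sin3\pi y$, put $1/c=\cos(z/2)$ with $2\pi<\operatorname{Re}z<4\pi$. This parametrizes the nonreal $c$ conformally by the nonreal $z$. Direct integration for $c>1$ and analytic continuation give
$$\int_0^1\frac{dy}{c-W}=\frac{3\pi+2\arcsin(1/c)}{3\pi\sqrt{c^2-1}}=-\frac{z\cot(z/2)}{3\pi}.$$
The derivative vanishes exactly when $\sin z=z$. The classical root $z\approx7.498+2.769i$ [17] lies in this strip, so $G(W,0)>0$.

(4) On $\mathbb T$, the shear $\mu\sin2\pi y$ is itself a datum of norm $|\mu|/\sqrt2$ at every radius. Take $\mu=8\pi^2a/G_2$, so that $\Gamma(\infty)=2a$. Theorem 3 gives data with $\|\mathbf u(0)\|_{a,\varepsilon}\le\mu$ whose solutions are unbounded in $H^1$ at a fixed time and do not converge at rate $O(\varepsilon)$.

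Alternatively, take $\mu\ne0$ arbitrarily small, any finite $T>0$, and $0<a<\Gamma(T)$. The perturbations of Theorem 3 tend to zero exponentially fast in every Gevrey norm in $x$ of index greater than one, and the same failure occurs at time $T$. ∎
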